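\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{cite,microtype,hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newcommand{\Z}{\mathbb{Z}}

\title{Triangulating Surfaces with Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The $m$-blowup of a graph has $m$ non-adjacent copies of each of its vertices. If a graph triangulates a surface, must its $m$-blowup triangulate a surface too? This question goes back to Bouchet, who proved around 1980 that it must when $m$ has no small prime factors. We show that the general answer is no: the 2-blowups of iterated Kleetopes triangulate no surface, orientable or not. On the other hand, the answer is yes, for all triangulations at once, for a set of values of $m$ of density one. For these values we obtain the exact genus of the $m$-blowup of every maximal planar graph.

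\renewcommand\and{$\cdot$ }
\keywords{Triangular embeddings \and Graph genus \and Graph blowups \and Kleetopes \and Latin squares.}
\end{abstract}

\section{Introduction}

In a series of papers beginning in 1978, Andr\'e Bouchet studied the problem of turning a triangular embedding of a graph into a triangular embedding of its $m$-blowup~\cite{Bou78,Bou81,Bou82}. His solutions restrict either the graph or the prime factors of~$m$. Here we show that some restriction is necessary, because the problem can have no solution when $m=2$, and that for almost every $m$ no restriction is needed.

\subsection{Definitions and preliminaries}

\paragraph{Triangulations} are simple graphs with at least four vertices, embedded in a closed surface so that every face is a disk bounded by three edges. They can be described without reference to the surface. Given a set of triangles in a connected graph, the \emph{link} of a vertex consists of the edges opposite to it in these triangles. The triangles are the faces of a triangulation exactly when every edge belongs to two of them and every link is a single cycle. In this case we say that the graph \emph{triangulates} a surface.

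Following Eppstein~\cite{Epp}, define the \emph{excess} of an embedding to be the sum, over its faces, of the face length minus three. By Euler's formula, a cellular embedding with $n$ vertices and $e$ edges in a surface of Euler genus $\gamma$ has excess $3n-6+3\gamma-e$. So the Euler genus of a graph is at least $e/3-n+2$, with equality exactly when the graph triangulates a surface. A triangulation has $2n-4+2\gamma$ faces, an even number. See~\cite{MT} for background.

\paragraph{Kleetopes} are obtained by placing a new vertex in each face of a triangulation $G$ and joining it to the three corners of that face. The result, $KG$, is a triangulation of the same surface. We write $K^2G$ for the Kleetope of $KG$.

\paragraph{Blowups} replace each vertex of $G$ by $m$ copies, two copies being adjacent when their originals are. We denote the $m$-blowup by $G(m)$. Blowing up by $k$ and then by $s$ gives $G(ks)$. Call $m$ \emph{universal} if $G(m)$ triangulates a surface for every triangulation $G$. Bouchet's problem is whether every $m$ is universal.

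Bouchet showed that $G(m)$ always triangulates a surface when $G$ is Eulerian~\cite{Bou78}. For arbitrary $G$ he gave a construction from nowhere-zero flows in the dual graph~\cite{Bou82,Bou83}, which requires $m$ to have no small prime factors. For orientable surfaces, with Seymour's six-flow theorem~\cite{Sey}, it covers the values coprime to 30, a set of density $4/15$. Further cases, under additional hypotheses on $G$, are treated in~\cite{Bou81,Arc}. In the negative direction, Jungerman~\cite{Jun} found that $K_4(3)$ triangulates no orientable surface, although it does triangulate a nonorientable one. We know of no earlier example that fails in all surfaces.

\subsection{New results}

Our first result answers Bouchet's problem negatively, and our second shows that such failures are rare.
\begin{itemize}
\item For every triangulation $G$, the graph $(K^2G)(2)$ triangulates no surface. Thus $2$ is not universal, and every surface has infinitely many counterexamples.
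\item For every $s\ge 5$, the number $sk$ is universal whenever $k$ is sufficiently large and has no prime factor below $11$. Consequently the universal numbers have density one. The construction preserves orientability.
\end{itemize}
We do not determine the set of universal numbers completely. The cases left open are discussed in the conclusions.

The first result adapts the idea by which Eppstein~\cite{Epp} refuted Gethner's conjecture on the biplanarity of blowups. He observed that a drawing of the 2-blowup of a triangulation has almost no excess, so that the degree-three vertices of a Kleetope are forced into a few local patterns inside an octahedron, and that these patterns cannot all be accommodated. In our setting the excess is zero, and the patterns are hexagons instead of pairs of triangles.

The second result starts from Bouchet's construction and blows it up once more. In the first blowup every vertex acquires many faces, and we use these to correct the links of the second blowup one vertex at a time. The last few vertices are corrected by switches set aside in advance, in the spirit of the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}.

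\section{Iterated Kleetopes}

Throughout this section, $G$ is a triangulation with $n$ vertices and $f$ faces, and we suppose that $(KG)(2)$ triangulates a surface. The two copies of a vertex $a$ are $a_0$ and $a_1$.

\begin{definition}
Let $w$ be the vertex added in a face $abc$ of $G$. The links of $w_0$ and $w_1$ are Hamiltonian cycles of the octahedron formed by the copies of $a$, $b$, and $c$. We call them the two \emph{hexagons} of the face. The face \emph{doubles} an edge of $G(2)$ if that edge belongs to both of its hexagons.
\end{definition}

The graph $(KG)(2)$ has $18f$ edges. With zero excess, it therefore has $12f$ faces. The $2f$ copies of added vertices are pairwise non-adjacent and have degree six, so they account for all of these faces. In other words, every face consists of a copy of an added vertex and an edge of its hexagon.

\begin{lemma}
\label{lem:hexagons}
Each hexagon of a face $abc$ has one of two forms.
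\begin{itemize}
\item It is \emph{straight}: ignoring subscripts, it reads $abcabc$. Over each side of the face it uses a perfect matching.
\item It \emph{turns} at one vertex, say $a$, and reads $babcac$. Over $ab$ it uses the two edges at one copy of $a$, over $ac$ it uses the two edges at the other copy, and over $bc$ it uses a perfect matching.
\end{itemize}
\end{lemma}

\begin{proof}
Each letter occurs twice, and consecutive letters differ. If every three consecutive letters are distinct, the hexagon is straight. Otherwise it contains, say, $bab$, and the other three letters must be $cac$. The edges can be read off from these words.
\end{proof}

Let $a$ have neighbors $u_1,\dots,u_d$ in $G$, in cyclic order. Let $B_j$ be the pair of copies of $u_j$, let $F_j$ be the face $au_ju_{j+1}$, and let $p_j$ be the number of hexagons of $F_j$ that do not turn at $a$. Suppress the copies of added vertices in the link of $a_0$. This leaves a cycle $C$ through all $2d\ge 6$ vertices of the pairs $B_j$, with one edge for each hexagon of each $F_j$. That edge joins $B_j$ to $B_{j+1}$ if the hexagon does not turn at $a$, and lies within one of these two pairs if it does.

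The number of edges of $C$ leaving $B_j$ is $p_{j-1}+p_j$, and it must be even. So either every $p_j$ equals one, in which case we call $a$ a \emph{pivot}, or every $p_j$ is zero or two.

\begin{lemma}
\label{lem:breaks}
If $a$ is not a pivot, then one of the following holds.
\begin{itemize}
\item Exactly one face has both hexagons turning at $a$, and no edge at $a_0$ or $a_1$ is doubled.
\item No hexagon turns at $a$, and each of $a_0$ and $a_1$ is incident to at most two doubled edges.
\end{itemize}
\end{lemma}

\begin{proof}
Say that $C$ has a \emph{break} at $F_j$ if $p_j=0$. Say that it has a break at $B_j$ if one vertex of $B_j$ receives both of its edges from $F_{j-1}$ and the other receives both from $F_j$. The cycle $C$ cannot pass across a break, so two breaks would disconnect it. Hence there is at most one.

Suppose that $F_j$ doubles an edge $a_0x$. Then both edges of $C$ at $x$ come from $F_j$. If $p_j=0$, both would join $x$ to the other vertex of its pair, forming a cycle of length two. So $p_j=2$, and the other vertex of the pair receives no edge from $F_j$. It must receive both of its edges from its other face, so there is a break at the pair containing $x$.

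Thus, if there is a break at a face, no edge at $a_0$ is doubled, and otherwise at most two are. The same holds for $a_1$, with the same numbers $p_j$.
\end{proof}

\begin{theorem}
\label{thm:kleetope}
Let $G$ be a triangulation with at least six vertices, no two of which together meet all of its faces. Then $(KG)(2)$ triangulates no surface.
\end{theorem}

\begin{proof}
Suppose that it does, and let $\mu$ be the number of pivots. Give a face one point for each endpoint of each edge that it doubles, counting only endpoints that are copies of non-pivots. Give it four more points if its two hexagons turn at the same vertex. By \cref{lem:breaks}, each non-pivot is responsible for at most four points, so the total is at most $4(n-\mu)$.

By \cref{lem:hexagons}, a face $abc$ is of one of four types, up to symmetry.
\begin{itemize}
\item Both hexagons are straight, so the face has no pivot. Call the matching $\{a_0b_1,a_1b_0\}$ over a side \emph{crossed}. Three matchings form a hexagon, rather than two triangles, only when an odd number of them are crossed. So the two hexagons differ on an even number of sides, and agree on at least one. This gives two doubled edges and four points.
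\item Both hexagons turn at $a$. The face has no pivot and has at least four points.
\item One hexagon turns at $a$ and the other is straight. Then $a$ is a pivot, and $b$ and $c$ are not. A perfect matching over $ab$ contains exactly one of the two edges at a given copy of $a$, so one edge over $ab$ is doubled. So is one over $ac$. This gives at least two points.
\item One hexagon turns at $a$ and the other at $b$. Then $a$ and $b$ are pivots, and $c$ is not. For the same reason one edge over $ac$ and one over $bc$ are doubled, giving at least two points.
\end{itemize}
If $q$ faces have no pivot, it follows that $2f+2q\le 4(n-\mu)$. Because $f\ge 2n-4$,
\[
q+2\mu\le 4 .
\]
If $\mu=2$, then $q=0$, and two vertices meet all faces. If $\mu=1$, then $q\ge f-(n-1)\ge n-3\ge 3$. If $\mu=0$, then $q=f\ge 8$. Each case is a contradiction.
\end{proof}

For instance, the theorem applies when $G$ is the icosahedron. It also applies to every Kleetope $KG$, which has at least eight vertices. To meet the three faces of $KG$ inside a face of $G$, a pair of vertices must include the added vertex or two of the corners. A single pair can do this for at most two faces of $G$, and $G$ has at least four. Therefore $(K^2G)(2)$ never triangulates a surface.

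\section{Triangulations from Flows}

A \emph{Latin square} of order $s$ is a set of triples from an $s$-element set in which any two entries of a triple can be chosen freely and determine the third. Assign such a square to every face of a triangulation $H$, with one position of the triples for each corner. Each triple then specifies a triangle of $H(s)$, and every edge of $H(s)$ belongs to exactly two of these triangles. It remains to control the links.

\begin{definition}
Let $\Gamma$ be the group of $s$-tuples of permutations of $\{1,\dots,s\}$, multiplied coordinatewise and from left to right. Let $v$ have neighbors $u_1,\dots,u_d$ in cyclic order. For each $i$, the triples of face $vu_ju_{j+1}$ that use the $i$th copy of $v$ define a permutation, taking copies of $u_j$ to copies of $u_{j+1}$. These $s$ permutations form the \emph{tuple} $\lambda_j\in\Gamma$ of the face at $v$. The \emph{monodromy} of $v$ is $\lambda_1\lambda_2\cdots\lambda_d$. It is \emph{cyclic} if each of its coordinates is an $s$-cycle.
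\end{definition}

Starting the product at a different face only conjugates it. The link of the $i$th copy of $v$ is a single cycle exactly when the $i$th coordinate of the monodromy is an $s$-cycle. So, if all monodromies are cyclic, then $H(s)$ triangulates a surface. If $H$ is orientable then so is this surface, as each triangle can inherit the orientation of the face below it.

The following is Bouchet's construction~\cite{Bou82}. We include a proof because we need the precise form of its faces. It uses the theorem of DeVos et al.~\cite{DeV} that a bidirected graph with a nowhere-zero integer flow has one whose values are at most $10$ in absolute value.

\begin{lemma}
\label{lem:flow}
Let $G$ be a triangulation, and let $k>1$ have no prime factor below $11$. Then $G(k)$ has a triangular embedding $H$, obtained by assigning Latin squares to the faces of $G$, with the following property. For any one face $abc$ of $G$, the copies of $a$, $b$, and $c$ can each be labeled by $\Z_k$ so that:
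\begin{itemize}
\item the faces of $H$ over $abc$ are the triples $(x,y,z)$ with $x+y+z=0$; and
\item there are units $t_a,t_b,t_c$ of $\Z_k$ such that, from one of these faces to the next around any copy of $v\in\{a,b,c\}$, one of the other two labels increases by $t_v$ and the other decreases by $t_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider integer functions $\varphi(u,v)=-\varphi(v,u)$ on the directed edges of $G$ that sum to zero around each face. As each edge belongs to two faces, these are the flows of a bidirected graph, the dual of $G$. Numbering the vertices and taking differences gives one that is nowhere zero. So there is one with $1\le|\varphi|\le 10$, and its values are units of $\Z_k$.

Give each face $F=abc$ a cyclic orientation, a constant $\kappa_F\in\Z_k$, and the Latin square
\[
\varphi(b,c)\,x+\varphi(c,a)\,y+\varphi(a,b)\,z=\kappa_F .
\]
Let $v$ have neighbors $u_1,\dots,u_d$, and put $\alpha_j=\varphi(v,u_j)$. Write $x$ for a copy of $v$ and $y_j$ for a copy of $u_j$. The equation of $F_j=vu_ju_{j+1}$ can be rewritten as
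\[
\frac{y_{j+1}-x}{\alpha_{j+1}}=\frac{y_j-x}{\alpha_j}\pm\frac{\kappa_{F_j}}{\alpha_j\alpha_{j+1}},
\]
with a sign depending on the orientation of $F_j$. A full turn around $x$ therefore adds $\alpha_j\tau_v$ to $y_j$, where $\tau_v=\sum_j\pm\kappa_{F_j}/(\alpha_j\alpha_{j+1})$ does not depend on $x$. The monodromy of $v$ is cyclic whenever $\tau_v$ is a unit.

For each prime $p$ dividing $k$, choose the constants modulo $p$ one face at a time. A face is the last one to be chosen for at most three vertices $v$, and for each of them only one value makes $\tau_v$ vanish modulo $p$. These values can be avoided. By the Chinese remainder theorem, all $\tau_v$ can be made units. Finally, affine changes of the three labels put the equation of $abc$ into the stated form, and multiply the increments by units.
\end{proof}

\section{Triangulations from Switches}

Fix $s\ge 5$. We will assign Latin squares of order $s$ to the faces of the triangulation $H$ of \cref{lem:flow}. We need two standard ways of modifying a Latin square, both special cases of cycle switching~\cite{Wan}.

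\begin{definition}
The \emph{parity} of an element of $\Gamma$ is the sum of the parities of its $s$ permutations. The even elements form a subgroup $\Gamma_0$, which contains all cyclic elements because $s(s-1)$ is even. A \emph{double swap} is an element with transpositions in two coordinates and the identity in all others.
\end{definition}

Think of a Latin square as an array with rows, columns, and symbols. Let $I$ be a set of two or three rows. Fill one column with symbol $i$ in row $i$, and a second column with $\sigma(i)$ in row $i$, where $\sigma$ has no fixed points and $\sigma(I)=I$. Such a $\sigma$ exists because $s\ge5$. By Hall's theorem that Latin rectangles can be completed~\cite{Hal}, these two columns extend to a Latin square. Exchanging their entries in each row of $I$ produces another Latin square.
\begin{itemize}
\item If $|I|=2$, we call this a \emph{2-switch}. It multiplies the tuple at each of the three corners by a double swap, which can be written on either side. By relabeling rows, columns, and symbols, we may choose the pair of affected coordinates separately at each corner.
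\item If $|I|=3$, we call this a \emph{3-switch}. It changes three rows and three symbols by transpositions, and two columns by 3-cycles. So it changes the parities at exactly two corners, and we may choose which two.
\end{itemize}
We also use the known fact that the parities of the three tuples of any Latin square of order $s$ sum to $\binom{s}{2}$ modulo two~\cite{Jan,Wan}.

\begin{lemma}
\label{lem:steer}
Let $N=|\Gamma|$. Given a sequence of consecutive faces around a vertex, and $N$ faces in this sequence, we can make the product of the tuples in the sequence equal to any element of $\Gamma$ by changing only the squares of these $N$ faces.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Gamma$ be the set of tuples of Latin squares. Consider the set $X$ of achievable products of an initial part of the sequence. A face that cannot be changed translates $X$, and a face that can be changed replaces $X$ by $X\Lambda$. It is enough to show that $|X\Lambda|>|X|$ unless $X=\Gamma$.

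If $|X\Lambda|=|X|$, then $X\lambda=X\lambda'$ for all $\lambda,\lambda'\in\Lambda$, so $X$ is closed under right multiplication by the quotients $\lambda'\lambda^{-1}$. By the switches above, these include the element that has a given transposition in a given set of two or three coordinates and the identity elsewhere. Multiplying one with three coordinates by one with two of the same coordinates leaves the transposition in a single coordinate. So the quotients generate $\Gamma$, and $X=\Gamma$.
\end{proof}

\begin{lemma}
\label{lem:word}
There is a sequence $d_1,\dots,d_{2J}$ of double swaps such that every element of $\Gamma_0$ is the product, in order, of some of the elements $d_{2j-1}d_{2j}$.
\end{lemma}

\begin{proof}
Consider the subgroup generated by products of two double swaps. Two double swaps that differ in only one coordinate give any product of two transpositions in that coordinate. So the subgroup contains all tuples of even permutations. Double swaps on coordinates $\{i,i'\}$ and $\{i',i''\}$ give an element that is odd in exactly the coordinates $i$ and $i''$. So the subgroup is $\Gamma_0$. Write each element of $\Gamma_0$ as a product of an even number of double swaps, and concatenate these expressions.
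\end{proof}

\Cref{lem:steer} corrects one vertex at the price of disturbing its neighbors. The next lemma provides a place for these disturbances to end.

\begin{lemma}
\label{lem:last}
There is a number $k_0$, depending only on $s$, with the following property. Let $H$ be as in \cref{lem:flow} with $k\ge k_0$, and let $abc$ be a face of $G$. Suppose that squares of order $s$ have been assigned to the faces of $H$ so that all vertices other than the copies of $a$, $b$, and $c$ have cyclic monodromy. Then, by changing only the squares of faces over $abc$, we can make all monodromies cyclic.
\end{lemma}

\begin{proof}
Use the labels of \cref{lem:flow}. Call the $3k$ copies of $a$, $b$, and $c$ \emph{lines}, and call the $k^2$ faces over $abc$ \emph{points}. Each point is on three lines, and two lines share at most one point. An \emph{arc} of a line is a sequence of consecutive faces of $H$ around it. The faces that are not points will never be changed.

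Represent labels by integers between $-k/2$ and $k/2$, and let the \emph{height} of a line be the absolute value of its label. The $3(2N+1)$ lines of height at most $N$ are the \emph{sinks}. With $J$ as in \cref{lem:word}, put
\[
L=3(2N+1)(1+8J),\qquad R=L+N .
\]
A point is \emph{low} if all three of its lines have height at most $R$. A sink has at most $2R+1$ low points, so it has an arc that contains no low point and contains at least $k/(2R+1)-1$ points. Fix such an arc for each sink, and call it the \emph{window} of the sink. We proceed in five steps.

\smallskip\noindent\emph{Step 1: choosing the switches.}
For a point $(x,y,z)$ and residues $p$ and $h$ with $p,h,h+p\neq 0$, consider the six points
\[
\begin{array}{lll}
(x,\ y,\ z),\qquad & (x+h,\ y-h,\ z),\qquad & (x+h+p,\ y-h,\ z-p),\\
(x,\ y+p,\ z-p),\qquad & (x+h,\ y+p,\ z-p-h),\qquad & (x+h+p,\ y,\ z-p-h).
\end{array}
\]
They lie on nine lines, two points to a line, and on each of these lines the varying labels of the two points differ by $\pm p$, $\pm h$, or $\pm(h+p)$. When the line labeled $x$ is a sink, we call this configuration a \emph{gadget} for that sink, and call its other eight lines \emph{helpers}. Gadgets for sinks that are copies of $b$ or $c$ are defined symmetrically.

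For each sink we choose points $P_1,\dots,P_{2J}$, in this order along its window, and a gadget through each pair $P_{2j-1},P_{2j}$. We require that:
\begin{itemize}
\item at least $R$ points of the window come before $P_1$, and at least $R$ come between each $P_j$ and the next;
\item all helpers of all gadgets are distinct and have height greater than $R$; and
\item on each helper, both arcs between its two gadget points contain at least $R$ points.
\end{itemize}
By \cref{lem:flow}, the last requirement holds if $p$, $h$, and $h+p$ avoid the residues $it_a,it_b,it_c$ with $|i|\le R$. For each gadget in turn, choose its first point, then its second point (which determines $p$), and then $h$. Each choice has to avoid a number of possibilities bounded in terms of $s$. So, taking the first allowed point of the window each time, we succeed when $k$ is large enough.

Give every gadget point a square that has a 2-switch. At each helper, let the switch affect coordinates $1$ and $2$. At the sink through $P_j$, let it affect the same two coordinates as $d_j$.

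We also choose \emph{parity points}, each on three sinks, and each assigned to a pair of these sinks. For $0<|q|\le N$, assign
\[
(q,-q,0)\ \text{to}\ \{x=q,\,z=0\},\qquad (0,q,-q)\ \text{to}\ \{y=q,\,x=0\},
\]
and $(-q,0,q)$ to $\{z=q,\,y=0\}$. Additionally, assign $(0,0,0)$ to $\{x=0,\,y=0\}$ and $(1,1,-2)$ to $\{x=1,\,y=1\}$. These points are distinct and low, and their pairs form a spanning tree on the sinks. Give each of them a square with a 3-switch that changes the parities of its pair.

\smallskip\noindent\emph{Step 2: preparing the helpers and windows.}
Call the sinks and helpers \emph{special}; there are $L$ special lines. Among any $R$ points of a special line, at least $N$ are on no other special line. In this step we change only points of this kind, so different special lines do not interfere with each other, and the squares chosen in Step~1 are kept.

The monodromy of a helper has the form $\lambda g\lambda'g'$, where $\lambda$ and $\lambda'$ are the tuples of its gadget points, and $g$ and $g'$ are the products along the two arcs between them. Applying both switches would change it to $\lambda\delta g\delta'\lambda'g'$, for double swaps $\delta$ and $\delta'$ on coordinates $1$ and $2$. These two double swaps are conjugate in $\Gamma$. By \cref{lem:steer} we can choose $g$ so that $\delta g\delta'=g$, and then choose $g'$ so that the monodromy is cyclic. Now the helper has the same cyclic monodromy whether all six switches of its gadget are applied or none are.

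For a sink, let $\pi_j$ be the product of the tuples from the start of its window up to, but not including, $P_j$. The switch at $P_j$ multiplies the tuple there on the left by a double swap $\delta_j$, conjugate to $d_j$. By \cref{lem:steer}, applied for $j=1,\dots,2J$ in turn, we can arrange that $\pi_j\delta_j\pi_j^{-1}=d_j$. Compute the monodromy from the start of the window. Then applying the switches at any subset of the points $P_j$ multiplies it on the left by the product, in order, of the corresponding elements $d_j$. This remains true whatever changes are made outside the window.

\smallskip\noindent\emph{Step 3: correcting the other lines.}
Process the non-special lines in order of decreasing height. A line of height $\eta>N$ has $\eta-1$ points at which the other two labels are nonzero integers that sum to the negative of its own label and have its opposite sign. The other two lines at these points have height less than $\eta$.

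If $\eta\le R$, these points are low, so they are not on helpers or in windows. If $\eta>R$, at most $L$ of them are on special lines, and we discard these. In both cases at least $N$ points remain. Use them, by \cref{lem:steer}, to make the monodromy of the line cyclic. This does not affect any line processed earlier, any helper, any window, or any parity point.

\smallskip\noindent\emph{Step 4: correcting parities.}
All vertices of $H$ except the sinks now have cyclic, and hence even, monodromy. The sum of the parities of all monodromies is $\binom{s}{2}$ times the number of faces of $H$, so it is even. Thus the number of sinks with odd monodromy is even. There is a set of edges of our spanning tree whose vertices of odd degree are exactly these sinks. Apply the 3-switches at the corresponding parity points. This changes only sinks, outside their windows, and puts all their monodromies into $\Gamma_0$.

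\smallskip\noindent\emph{Step 5: correcting the sinks.}
For each sink, with monodromy $M\in\Gamma_0$, choose any cyclic element $C$. By \cref{lem:word}, $CM^{-1}$ is the product of some of the elements $d_{2j-1}d_{2j}$. Apply all six switches in each of the corresponding gadgets. The monodromy of the sink becomes $C$, the monodromies of the helpers are unchanged, and no other vertex is affected.
\end{proof}

\begin{theorem}
\label{thm:product}
For every $s\ge5$ there is a number $k_0(s)$ such that, if $k\ge k_0(s)$ has no prime factor below $11$, then $G(sk)$ triangulates a surface for every triangulation~$G$. If $G$ is a triangulation of an orientable surface, the new surface can be taken to be orientable.
\end{theorem}

\begin{proof}
Take $k_0(s)$ at least $N$, and large enough for \cref{lem:last}. Construct $H$ by \cref{lem:flow}, and assign arbitrary Latin squares of order $s$ to its faces. Because the dual of $G$ is connected, the vertices of $G$ can be ordered as $v_1,\dots,v_n$ so that $v_1v_2v_3$ is a face, and each later $v_i$ belongs to a face $F_i$ whose other two vertices precede it.

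For $i=n,n-1,\dots,4$ in turn, each copy of $v_i$ is incident to $k\ge N$ faces of $H$ over $F_i$, and different copies have disjoint sets of these faces. Use them, by \cref{lem:steer}, to give every copy of $v_i$ cyclic monodromy. The only other vertices affected are copies of vertices preceding $v_i$. Finally, apply \cref{lem:last} to the face $v_1v_2v_3$.

All monodromies are now cyclic, so $H(s)=G(sk)$ triangulates a surface. Both blowups were obtained from Latin squares, so both preserve orientability.
\end{proof}

\begin{corollary}
\label{cor:density}
There is a set of integers $m$, of density one, such that for every triangulation $G$ with $n$ vertices and $e$ edges, $G(m)$ has Euler genus exactly $m^2e/3-mn+2$. In particular, for these $m$, the $m$-blowup of every maximal planar graph with $n\ge4$ vertices has orientable genus
\[
\tfrac12(m-1)\bigl((n-2)m-2\bigr).
\]
\end{corollary}

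\begin{proof}
Both formulas are Euler's formula for a triangular embedding of $G(m)$, so we need only show that \cref{thm:product} applies to a set of density one. Fix $\varepsilon>0$, and let $r(m)$ be the largest divisor of $m$ with no prime factor above $7$. The reciprocals of the possible values of $r$ have a convergent sum. So, for some $S$, the integers with $r(m)>S$ have upper density less than $\varepsilon$. The reciprocals of the primes have a divergent sum. So, for some $P$, the integers with no prime factor between $11$ and $P$ have density less than $\varepsilon$.

Every other $m$ has such a prime factor $p$. Put $s=p\cdot r(m)$ and $k=m/s$. Then $11\le s\le SP$, and $k$ has no prime factor below $11$. With finitely many exceptions, $k\ge k_0(s)$. So the integers not covered by \cref{thm:product} have upper density at most $2\varepsilon$, for every $\varepsilon>0$.
\end{proof}

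\section{Conclusions}

We have shown that the blowups of a triangulation do not always triangulate a surface, because 2-blowups of iterated Kleetopes never do. We have also shown that this is exceptional: for almost every $m$, the $m$-blowups of all triangulations triangulate surfaces.

Our results leave the following questions unanswered.
\begin{itemize}
\item Is every sufficiently large $m$ universal, or even every $m\ge3$? \Cref{thm:product} covers $5p$ and $6p$ for all large primes $p$, but says nothing about $2p$, or about the powers of $2$, $3$, and $5$.
\item Is $K_4(3)$ the only 3-blowup of an orientable triangulation that triangulates no orientable surface?
\item How far can the Euler genus of the 2-blowup of an $n$-vertex maximal planar graph be from the lower bound $2n-6$ given by Euler's formula? \Cref{thm:kleetope} shows only that the difference can be positive.
\item What is the computational complexity of deciding, for a given triangulation $G$, whether $G(2)$ triangulates a surface?
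\end{itemize}

\begin{thebibliography}{99}

\bibitem{Arc}
Archdeacon, D.: The medial graph and voltage-current duality. Discrete Math. \textbf{104}, 111--141 (1992)

\bibitem{Bou78}
Bouchet, A.: Triangular imbeddings into surfaces of a join of equicardinal independent sets following an Eulerian graph. In: Theory and Applications of Graphs. Lecture Notes in Mathematics, vol.~642. Springer (1978)

\bibitem{Bou81}
Bouchet, A.: Covering triangulations with folds. In: The Theory and Applications of Graphs (Kalamazoo, 1980). Wiley (1981)

\bibitem{Bou82}
Bouchet, A.: Constructing a covering triangulation by means of a nowhere-zero dual flow. J. Combin. Theory Ser. B \textbf{32}, 316--325 (1982)

\bibitem{Bou83}
Bouchet, A.: Nowhere-zero integral flows on a bidirected graph. J. Combin. Theory Ser. B \textbf{34}, 279--292 (1983)

\bibitem{DeV}
DeVos, M., Li, J., Lu, Y., Luo, R., Zhang, C.-Q., Zhang, Z.: Flows on flow-admissible signed graphs. J. Combin. Theory Ser. B \textbf{149}, 198--221 (2021)

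\bibitem{Epp}
Eppstein, D.: On the biplanarity of blowups. arXiv:2301.09246 (2023)

\bibitem{Hal}
Hall, M.: An existence theorem for Latin squares. Bull. Amer. Math. Soc. \textbf{51}, 387--388 (1945)

\bibitem{Jan}
Janssen, J.C.M.: On even and odd Latin squares. J. Combin. Theory Ser. A \textbf{69}, 173--181 (1995)

\bibitem{Jun}
Jungerman, M.: The genus of the symmetric quadripartite graph. J. Combin. Theory Ser. B \textbf{19}, 181--187 (1975)

\bibitem{MT}
Mohar, B., Thomassen, C.: Graphs on Surfaces. Johns Hopkins University Press (2001)

\bibitem{RRS}
R\"odl, V., Ruci\'nski, A., Szemer\'edi, E.: A Dirac-type theorem for 3-uniform hypergraphs. Combin. Probab. Comput. \textbf{15}, 229--251 (2006)

\bibitem{Sey}
Seymour, P.D.: Nowhere-zero 6-flows. J. Combin. Theory Ser. B \textbf{30}, 130--135 (1981)

\bibitem{Wan}
Wanless, I.M.: Cycle switches in Latin squares. Graphs Combin. \textbf{20}, 545--570 (2004)

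\end{thebibliography}

\end{document}
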